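\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\hF}{{}_2F_1}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Multiple $\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$ and $\beta$-Jacobi Ensemble:\\ the Whole Range of $\kappa$}
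\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $N\ge2$ and consider $N$ curves that cross a simply connected domain from given boundary points to a boundary arc, each being an $\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$ given the others. For $\kappa\in(0,4)$, Liu proved that such a family exists and is unique, and related its hitting points to the $\beta$-Jacobi ensemble. We prove that the family exists if and only if $\kappa\le8$. For every $\kappa\in(0,8]$ it is unique and depends continuously on the starting points, also when they merge. If all curves start from one point, the hitting points of odd index and those of even index form two $\beta$-Jacobi ensembles with $\beta=8/\kappa$. Thus every $\beta\ge1$ occurs. The same results hold for a one-parameter deformation of the weights.
\end{abstract}

\tableofcontents

\section{Introduction}
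Schramm--Loewner evolution (SLE) was introduced in~\cite{Sch00} to describe interfaces of critical planar lattice models. When the boundary conditions force several interfaces, the scaling limit should be a multiple SLE: each curve, given the others, is an SLE in the remaining domain. For curves that join prescribed pairs of points, existence and uniqueness are known for $\kappa\in(0,8)$, see~\cite{BPW21,Wu20,Zha23,FLPW24}.

Motivated by the Ising model with a free boundary arc, Liu~\cite{Liu25} considered curves that may end anywhere on an arc. For $\kappa\in(0,4)$, he constructed the corresponding multiple SLE from flow lines of the Gaussian free field, proved its uniqueness, and found the law of every second hitting point. For a common starting point this law is a $\beta$-Jacobi ensemble, with the relation $\beta=8/\kappa$ that goes back to Cardy~\cite{Car03}. The range $\kappa<4$ gives $\beta>2$, so it misses the unitary and the orthogonal ensembles. The convergence of the curves as their starting points merge was left open there.

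In this paper we treat all $\kappa>0$. Theorem~\ref{thm::main}--Corollary~\ref{coro::jacobi} extend \cite[Theorem 1.1--Corollary 1.8]{Liu25} to $\kappa\in(0,8]$, with a different construction, and prove the convergence. Theorem~\ref{thm::none} shows that for $\kappa>8$ no such family exists.

\subsection{Multiple $N$-$\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$}
By conformal invariance we work in the strip $\St=\{0<\Im z<\pi\}$, with target arc $\R_\pi=\R+\ii\pi$. Curves are taken modulo reparameterisation, with the uniform metric. For $\mu\in(-1,1)$, let $\sP^\mu_x$ be the law of
\[\SLE_\kappa\left(\tfrac{\kappa-6}{2}+\mu,\tfrac{\kappa-6}{2}-\mu\right)\]
in $\St$ from $x\in\R$, with force points $-\infty$ and $+\infty$, stopped on $\R_\pi$. The case $\mu=0$ is also known as dipolar SLE.

Fix $\bx=(x_1\le\cdots\le x_N)$. We allow any of these points to coincide. Let $X_N(\bx)$ be the set of tuples $(\gamma_1,\ldots,\gamma_N)$ of curves in $\overline\St$ with the following properties.
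\begin{itemize}
\item The curve $\gamma_j$ goes from $x_j$ to a point $u_j+\ii\pi$ and makes no other visit to $\R_\pi\cup\{x_1,\ldots,x_N\}$. Moreover, $u_1<\cdots<u_N$. We set $u_0=-\infty$ and $u_{N+1}=+\infty$.
\item We have $x_j\in\partial\Omega_j$, where $\Omega_j$ is the component of $\St\setminus\bigcup_{i\ne j}\gamma_i$ adjacent to $(u_{j-1},u_{j+1})+\ii\pi$.
\end{itemize}
Since no curve returns to $x_j$, this point is a single prime end of $\Omega_j$. Let $f_j:\St\to\Omega_j$ be the conformal map sending $(-\infty,0,+\infty)$ to $(u_{j-1}+\ii\pi,x_j,u_{j+1}+\ii\pi)$. A probability measure on $X_N(\bx)$ is a \emph{multiple $N$-$\SLE_\kappa$ with drift $\mu$} if, for each $j$, the conditional law of $\gamma_j$ given the other curves is the image of $\sP_0^{(-1)^{j-1}\mu}$ under $f_j$. For $\mu=0$ and $\kappa<4$, this is the multiple $N$-$\SLE_\kappa\left(\frac{\kappa-6}{2},\frac{\kappa-6}{2}\right)$ of~\cite{Liu25}. For $\kappa>4$, neighbouring curves may touch.

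\begin{theorem}\label{thm::main}
Fix $\kappa\in(0,8]$, $\mu\in(-1,1)$, $N\ge1$ and $x_1\le\cdots\le x_N$. There is exactly one multiple $N$-$\SLE_\kappa$ with drift $\mu$ on $X_N(\bx)$.
\end{theorem}

Write $\sh y=2\sinh(y/2)$ and $\ch y=2\cosh(y/2)$. To the odd and the even indices we attach the parameters
\[n_\od=\lceil N/2\rceil,\quad \alpha_\od=\mu-\one_{\{N\text{ even}\}};\qquad n_\ev=\lfloor N/2\rfloor,\quad\alpha_\ev=-\alpha_\od.\]
For $\bullet\in\{\od,\ev\}$, with $n=n_\bullet$ and $\alpha=\alpha_\bullet$, define
\begin{equation}\label{eqn::J}
J^\bullet_{N,\mu}(\bx;\bz)=\one_{\{z_1<\cdots<z_n\}}\prod_{k<l}\sh(z_l-z_k)^{\frac8\kappa}\prod_{i,k}\ch(z_k-x_i)^{-\frac4\kappa}\,\exp\Big(\frac\alpha\kappa\Big(2\sum_kz_k-\sum_ix_i\Big)\Big).
\end{equation}
Let $p^\bullet_{N,\mu}(\bx;\cdot)$ be the probability density on $\R^n$ proportional to $J^\bullet_{N,\mu}(\bx;\cdot)$.

\begin{theorem}\label{thm::hitting}
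In the setting of Theorem~\ref{thm::main}, the vector $(u_1,u_3,\ldots)$ has density $p^\od_{N,\mu}(\bx;\cdot)$ and the vector $(u_2,u_4,\ldots)$ has density $p^\ev_{N,\mu}(\bx;\cdot)$.
\end{theorem}

\begin{theorem}\label{thm::continuity}
The law in Theorem~\ref{thm::main} is weakly continuous in $\bx$ on the closed set $\{x_1\le\cdots\le x_N\}$. In particular, the curves converge in law when their starting points merge.
\end{theorem}

Denote by Jacobi$(n;\beta;a,b)$ the law on $\{0<s_1<\cdots<s_n<1\}$ with density proportional to $\prod_{k<l}(s_l-s_k)^\beta\prod_ks_k^a(1-s_k)^b$.

\begin{corollary}\label{coro::jacobi}
Let $\kappa\in(0,8]$ and $x_1=\cdots=x_N=0$, and set $s_j=e^{u_j}/(1+e^{u_j})$. Then $(s_1,s_3,\ldots)$ and $(s_2,s_4,\ldots)$ are $\mathrm{Jacobi}(n_\bullet;8/\kappa;a,b)$ ensembles, where $\frac\kappa2(a+1,b+1)$ is given by
\[\begin{array}{c|cc}
&(s_1,s_3,\ldots)&(s_2,s_4,\ldots)\\ \hline
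N\text{ odd}&(1+\mu,\,1-\mu)&(3-\mu,\,3+\mu)\\
N\text{ even}&(1+\mu,\,3-\mu)&(3-\mu,\,1+\mu)
\end{array}\]
\end{corollary}

The classical values $\beta=4,2,1$ correspond to $\kappa=2,4,8$. For example, let $\kappa=4$ and $\mu=0$, and write $s_j=\sin^2(\vartheta_j/2)$. By Weyl's formula, the two families are distributed as the nontrivial eigenangles of Haar matrices from the two components of $O(N+1)$. We do not determine the joint law of the two families, and we do not revisit the Ising theorem of~\cite{Liu25}.

\subsection{The case $\kappa>8$}
\begin{theorem}\label{thm::none}
Fix $\kappa>8$, $\mu\in(-1,1)$, $N\ge2$ and $x_1\le\cdots\le x_N$. There is no multiple $N$-$\SLE_\kappa$ with drift $\mu$ on $X_N(\bx)$.
\end{theorem}

This differs from the chordal case, where for $\kappa\ge8$ existence is trivial and uniqueness fails~\cite{Zha23}. The obstruction is global: the functions~\eqref{eqn::J} give local martingales for every $\kappa$. For local commutation relations we refer to~\cite{Dub07}, and to~\cite{CHW26} for their classification in the chordal setting.

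The proofs borrow several ideas. From~\cite{Liu25} we take the two Coulomb gas integrals (at $\mu=0$), their comparison through a cascade relation, and the removal of initial segments for a common starting point. The resulting identity between the integrals is a case of Euler's transformation for multivariate hypergeometric functions~\cite{Kan93,Yan92}. The reduction to two curves follows Zhan~\cite{Zha23}, and the use of a resampling chain for uniqueness goes back to~\cite{MS16b}. Theorem~\ref{thm::none} rests on the asymmetry of SLE hull boundaries, which Zhan~\cite{Zha08} used to show that $\SLE_\kappa$ is not reversible for $\kappa>8$.

The main new step for $\kappa\le8$ is the commutation of two curves that may touch. We transfer it from chordal $2$-SLE by a change of measure that does not depend on the order of growth (Lemma~\ref{lem::two}). Coinciding starting points are then reached by continuity.

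\section{Preliminaries}
\subsection{Notations}
We set $h=\frac{6-\kappa}{2\kappa}$, $\bx'=(x_2,\ldots,x_N)$ and $\bx''=(x_3,\ldots,x_N)$. ``Mirror'' refers to the reflection $z\mapsto-\bar z$.

For a curve $\gamma$ from $\R$ to $\R_\pi$, let $D^\pm(\gamma)$ be the component of $\St\setminus\gamma$ adjacent to $\pm\infty$. Let $\phi_\gamma:D^+(\gamma)\to\St$ be the conformal map that sends the endpoint of $\gamma$ to $-\infty$ and equals $z+o(1)$ at $+\infty$. All our domains have locally connected boundaries, so conformal maps onto them extend continuously. Images of boundary points and of curves are understood in terms of prime ends.

For an increasing analytic function $\psi$ near the real points $\by=(y_i)$, put
\[\Lambda(\psi;\by)=\prod_i\psi'(y_i)^h\prod_{i<l}\left(\frac{\sh(\psi(y_l)-\psi(y_i))}{\sh(y_l-y_i)}\right)^{\frac2\kappa},\]
where the quotient means $\psi'(y_i)$ if $y_i=y_l$. This is continuous in $\by$, and $\Lambda(\psi_2\circ\psi_1;\by)=\Lambda(\psi_2;\psi_1(\by))\Lambda(\psi_1;\by)$.

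\subsection{Loewner chains and SLE}
The strip Loewner equation is
\[\partial_tg_t(z)=\coth\frac{g_t(z)-W_t}{2},\qquad g_0(z)=z.\]
The map $g_t$ sends the complement of the hull onto $\St$, preserves $\R_\pi$, and equals $z\pm t+o(1)$ at $\pm\infty$. The time $t$ is the strip capacity of the hull, which is additive under composition. The map of a hull of small diameter is uniformly close to the identity. For $t\le1$, the diameter is $O(\sqrt t+\sup_{s\le t}|W_s-W_0|)$.

A force point $V$ of weight $\rho$ contributes the drift $\frac\rho2\coth\frac{W-V}2$ to $W$, provided the weights add up to $\kappa-6$, see~\cite[Section 2]{Zha10}. Thus $W_t=x+\sqrt\kappa B_t+\mu t$ under $\sP^\mu_x$. We use the following facts, valid for all $\kappa>0$.
\begin{itemize}
\item Under $\sP^\mu_x$, the chain is generated by a continuous curve which converges to a point $x+y+\ii\pi$ as $t\to\infty$. The density of $y$ is
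\[q_\mu(y)=\mathsf b^{-1}\ch(y)^{-4/\kappa}e^{2\mu y/\kappa},\qquad \mathsf b=B\left(\tfrac{2(1+\mu)}\kappa,\tfrac{2(1-\mu)}\kappa\right),\]
where $B(\cdot,\cdot)$ is the Beta function. See~\cite[Propositions 2.3, 2.4 and the last section]{Zha10} and~\cite[Theorem 1.3]{MS16a}. Up to any finite time, the law is absolutely continuous with respect to chordal $\SLE_\kappa$.
\item Chordal $\SLE_\kappa(\rho)$ with force point $0^+$ and $\rho\ge0$ is a continuous transient curve~\cite[Theorem 1.3]{MS16a}. By scale invariance it never returns to $0$. Hence the curve under $\sP^\mu_x$ never returns to $x$.
\end{itemize}

\begin{lemma}\label{lem::limit}
Suppose that $\gamma$ generates a strip Loewner chain and converges to $u+\ii\pi$. Write $\phi=\phi_\gamma$. As $t\to\infty$, the maps $(g_t-t)\circ\phi^{-1}$ converge to the identity, with their derivatives, uniformly on compact subsets of $\overline\St$. On such sets $g_t^{-1}(\cdot+t)\to\phi^{-1}$ uniformly. Moreover, $W_t-t\to-\infty$.
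\end{lemma}
\begin{proof}
Let $\psi_t=(g_t-t)\circ\phi^{-1}$ and $S_L=\overline\St\cap\{\Re z\ge-L\}$. The set $\phi^{-1}(S_L)$ is at positive distance from $u+\ii\pi$, and hence from $\gamma[t,\infty)$ for large $t$. For such $t$, the map $\psi_t$ sends the two horizontal sides of $S_L$ into $\R$ and $\R_\pi$. By Schwarz reflection, $e^{-\psi_t(z)}$ is a univalent function of $e^{-z}$ in the disc of radius $e^L$, tangent to the identity at $0$. Since $L$ is arbitrary, Koebe's distortion theorem gives the first claim. The second follows from $g_t^{-1}(\cdot+t)=\phi^{-1}\circ\psi_t^{-1}$. The third holds because $W_t-t\notin\psi_t(S_L)$ for large $t$.
\end{proof}

The next lemma is the strip form of~\cite[Theorem 6]{SW05}.
\begin{lemma}\label{lem::ito}
Let $W=x+\sqrt\kappa B$, $P^0=W$ and $\rho_0=2$. For $1\le i\le m$, let $\rho_i\in\R$ and $P^i_t=g_t(p_i)$, where the $p_i\in(\R\setminus\{x\})\cup\R_\pi$ are distinct. For $\nu\in\R$,
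\[e^{-Et}\prod_{i\ge1}g_t'(p_i)^{\frac{\rho_i(\rho_i+4-\kappa)}{4\kappa}}\prod_{0\le i<l}|\sh(P^l_t-P^i_t)|^{\frac{\rho_i\rho_l}{2\kappa}}\exp\Big(\frac\nu{2\kappa}\sum_{i\ge0}\rho_i\Re P^i_t\Big)\]
is a local martingale, where $2\kappa E=\nu^2+\big(\frac12\sum_{i\ge0}\rho_i\big)^2-1$.
\end{lemma}
\begin{proof}
Apply It\^o's formula with $c_i=\coth\frac{W-P^i}2$. We have $\partial_tP^i=-c_i$, $\partial_t\log g_t'(p_i)=\frac12(1-c_i^2)$ and $(c_i-c_l)\coth\frac{P^i-P^l}2=c_ic_l-1$. The terms in $c_i$, $c_i^2$ and $c_ic_l$ cancel. The remaining constant is $\frac{\nu^2}{2\kappa}+\frac{S^2}{8\kappa}+\frac S{2\kappa}=E$, where $S=\sum_{i\ge1}\rho_i$.
\end{proof}

For $r>0$, the event $\mathcal E_r=\{W_t\le\frac r2+\frac{1+\mu}2t\text{ for all }t\}$ has positive probability under $\sP^\mu_0$. Since $\partial_tg_t(r)\ge1$, on this event
\begin{equation}\label{eqn::escape}
g_t(r)-W_t\ge\tfrac r2+\tfrac{1-\mu}2t\quad\text{for all }t\ge0,
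\end{equation}
and the curve avoids $[r,\infty)$.

\begin{lemma}\label{lem::ac}
Let $\Psi$ map $\St$ conformally into $\St$. Suppose that it fixes $0$ and $-\infty$, maps $\R_\pi$ into $\R_\pi$, and maps $(-\infty,r)$ into $\R$. Then the image under $\Psi$ of the restriction of $\sP^\mu_0$ to $\mathcal E_r$ is absolutely continuous with respect to $\sP^\mu_0$.
\end{lemma}
\begin{proof}
Let $\tilde g_t$ be the map of the image hull, and put $\Psi_t=\tilde g_t\circ\Psi\circ g_t^{-1}$. As in the chordal case, the image has capacity $\int_0^t\Psi_s'(W_s)^2\ud s$, and its driving function $\tilde W_t=\Psi_t(W_t)$ satisfies
\[\ud\tilde W_t=\Psi_t'(W_t)\,\ud W_t+\left(\tfrac\kappa2-3\right)\Psi_t''(W_t)\,\ud t.\]
By reflection, $e^{\Psi_t(z)}$ is a univalent function of $e^z$ in the disc of radius $e^{g_t(r)}$, and it vanishes at $0$. Until $\mathcal E_r$ fails, Koebe's theorem and~\eqref{eqn::escape} give
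\[\Psi_t'(W_t)\ge c,\qquad|\Psi_t'(W_t)-1|+|\Psi_t''(W_t)|\le Ce^{-(1-\mu)t/2},\]
with deterministic constants $c,C>0$. So in its own capacity time, and up to that failure, $\tilde W$ is $\sqrt\kappa$ times a Brownian motion with a drift that differs from $\mu$ by a process of bounded $L^2$ norm. Girsanov's theorem applies on the whole time axis.
\end{proof}

\subsection{Hypergeometric SLE and duality}
For $y_1<x_1<x_2<y_2$, let
\begin{equation}\label{eqn::hsle}
Z=(x_1-y_1)^{-2h}(y_2-x_2)^{-2h}s^{\frac2\kappa}\,\hF\left(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;s\right),\qquad s=\frac{(x_2-x_1)(y_2-y_1)}{(y_2-x_1)(x_2-y_1)}.
\end{equation}
Hypergeometric SLE from $x_j$ to $y_j$ in $\HH$ is the conformally invariant curve whose driving function has drift $\kappa\partial_{x_j}\log Z$, until a marked point is swallowed.

\begin{theorem}[\cite{Wu20,HLW20}]\label{thm::base}
Let $\kappa\in(0,8]$. Sample a hypergeometric SLE $\eta_1$ from $x_1$ to $y_1$, and then a chordal $\SLE_\kappa$ curve $\eta_2$ from $x_2$ to $y_2$ in the remaining domain. The same law of $(\eta_1,\eta_2)$ is obtained when the roles of the indices $1$ and $2$ are exchanged.
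\end{theorem}
For $\kappa<8$, see~\cite[Propositions 3.6 and 6.10]{Wu20} or~\cite[Section 3]{Zha23}. For $\kappa=8$, both procedures describe the limit of the two Peano curves of a uniform spanning tree, by~\cite[Theorem 1.4]{HLW20} and its mirror image.

\begin{theorem}[\cite{Zha08,Zha10}]\label{thm::dual}
Let $\kappa\ge8$ and $\kappa'=16/\kappa$. Let $K_t$ be the hulls of chordal $\SLE_\kappa$ in $\HH$ from $0$ to $\infty$, and let $T_x$ be the swallowing time of $x<0$.
\begin{itemize}
\item The set $\partial K_{T_x}\cap\HH$ is a crosscut from $x$ to a point of $(0,\infty)$. It has the law of a chordal $\SLE_{\kappa'}$ from $x$ with force points $x^-,x^+,0$ of weights $-\frac{\kappa'}2,\ \frac{\kappa'}2-2,\ -\frac{\kappa'}2$.
\item For fixed $t>0$, the set $\partial K_t\cap\HH$ is almost surely a crosscut.
\end{itemize}
\end{theorem}
These are~\cite[Theorem 5.2]{Zha08} and~\cite[Section 6]{Zha10}. Recall also that for $\kappa\ge8$ the curve fills its hull.

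\section{Proof of Theorem~\ref{thm::main}--Corollary~\ref{coro::jacobi}}
We first construct a law $\PP^\mu_\bx$ curve by curve, from left to right. We then show that it is continuous in $\bx$ and has the required hitting points. Finally we identify it as the unique multiple SLE. We assume $\kappa\le8$, except in Lemma~\ref{lem::reduce}.

Define $G^\bullet_{N,\mu}(\bx)=\mathsf b^{-n_\bullet}\int J^\bullet_{N,\mu}(\bx;\bz)\,\ud\bz$ and $G^\bullet_{0,\mu}=1$. Note that $\mathsf b$ is even in $\mu$, and that $G^\od_{1,\mu}(x)=G^\ev_{1,\mu}(x)=e^{\mu x/\kappa}$. Set
\[w(\bx)=e^{-\mu x_1/\kappa}\prod_{i\ge2}\sh(x_i-x_1)^{\frac2\kappa},\qquad A^\bullet(\bx)=w(\bx)\,G^\bullet_{N,\mu}(\bx).\]
We write $\bar\bullet$ for the parity opposite to $\bullet$.

\begin{lemma}\label{lem::algebra}
The function $G^\bullet_{N,\mu}$ is finite, positive and smooth on $\R^N$, and $\partial_1\log G^\bullet_{N,\mu}$ is bounded and Lipschitz. We have
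\begin{equation}\label{eqn::A}
A^\bullet(\bx)=\prod_{i\ge2}(1-e^{x_1-x_i})^{\frac2\kappa}\;\Theta^\bullet(\bx)\;G^{\bar\bullet}_{N-1,-\mu}(\bx'),
\end{equation}
where $\Theta^\bullet\in(0,1]$ is translation invariant and non-increasing in $x_1$. If $x_1\to-\infty$ and $\bx'\to\by$, then $\Theta^\bullet\to1$ and the following limits hold in total variation.
\begin{itemize}
\item The law $p^\ev_{N,\mu}(\bx;\cdot)$ tends to $p^\od_{N-1,-\mu}(\by;\cdot)$.
\item Under $p^\od_{N,\mu}(\bx;\cdot)$, the law of $(z_1-x_1,\bz')$ tends to $q_\mu\otimes p^\ev_{N-1,-\mu}(\by;\cdot)$, where $\bz'=(z_2,z_3,\ldots)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v=e^{-\mu x_1/\kappa}\prod_{i\ge2}e^{(x_i-x_1)/\kappa}$. Extract the leading exponential from each factor of~\eqref{eqn::J} that joins $x_1$, or $z_1$ in the odd case, to one of the remaining variables. This gives
\begin{align*}
v\,J^\ev_{N,\mu}(\bx;\bz)&=J^\od_{N-1,-\mu}(\bx';\bz)\prod_k(1+e^{x_1-z_k})^{-\frac4\kappa},\\
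v\,J^\od_{N,\mu}(\bx;\bz)&=\mathsf b\,q_\mu(y)\,J^\ev_{N-1,-\mu}(\bx';\bz')\prod_{i\ge2}(1+e^{x_1+y-x_i})^{-\frac4\kappa}\prod_{k\ge2}(1+e^{x_1-z_k})^{-\frac4\kappa}(1-e^{x_1+y-z_k})_+^{\frac8\kappa},
\end{align*}
where $y=z_1-x_1$. For fixed $y$, every factor in these products lies in $[0,1]$, is non-increasing in $x_1$, and tends to $1$ as $x_1\to-\infty$. Finiteness follows by induction on $N$. All $\bx$-derivatives of $\log J^\bullet_{N,\mu}$ are bounded, which gives the regularity. Integration gives~\eqref{eqn::A}, and Scheff\'e's lemma gives the limits.
\end{proof}

The curve $\gamma_1$ will be driven by the solution of
\begin{equation}\label{eqn::sde}
\ud W_t=\sqrt\kappa\,\ud B_t+\big(\mu+\kappa\,\partial_1\log A^\bullet(W_t,\bV_t)\big)\ud t,\qquad\ud V^i_t=\coth\frac{V^i_t-W_t}2\,\ud t\quad(2\le i\le N),
\end{equation}
started from $(W_0,\bV_0)=\bx$.

\begin{lemma}\label{lem::cascade}
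We have $G^\od_{N,\mu}=G^\ev_{N,\mu}$, so we drop the superscripts of $G$ and $A$. If $x_1<x_2$, then~\eqref{eqn::sde} has a solution for all times. The law of its Loewner curve has the following density with respect to $\sP^\mu_{x_1}$:
\begin{equation}\label{eqn::density}
\varrho_\bx(\gamma)=\one_{\{\gamma\cap[x_2,\infty)=\emptyset\}}\,\frac{\Lambda(\phi_\gamma;\bx')\,G_{N-1,-\mu}(\phi_\gamma(\bx'))}{A(\bx)}.
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $N$, the case $N=1$ being clear. Fix $\bullet$ and let $x_1<x_2$. Apply Lemma~\ref{lem::ito} with weight $2$ at each $x_i$, weight $-4$ at each $z_k+\ii\pi$, and $\nu=-\alpha_\bullet$. Coinciding points are merged and their weights added. Divide the result by $e^{\mu W_t/\kappa-\mu^2t/(2\kappa)}$. With $Z^k_t=\Re g_t(z_k+\ii\pi)$, we find that
\[M_t(\bz)=e^{-\lambda t}\,\Lambda(g_t;\bx')\,w(W_t,\bV_t)\,J^\bullet_{N,\mu}(W_t,\bV_t;\mathbf Z_t)\prod_kg_t'(z_k+\ii\pi)\]
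is a local martingale under $\sP^\mu_{x_1}$ until $x_2$ is swallowed. Here
\[\lambda=\frac{\alpha_\bullet^2+(N-2n_\bullet)^2-1-\mu^2}{2\kappa}=-\frac\mu\kappa\one_{\{N\text{ even}\}}.\]
It is bounded up to the first time that $t\ge k$, $|W_t|\ge k$ or $V_t^2-W_t\le1/k$, and these times do not depend on $\bz$. So we may integrate in $\bz$. Since $A^\bullet(\bx+t)=e^{\lambda t}A^\bullet(\bx)$, we obtain the local martingale
\[M_t=\mathsf b^{-n_\bullet}\int M_t(\bz)\,\ud\bz=\Lambda(g_t;\bx')\,A^\bullet(W_t-t,\bV_t-t).\]
Weighting by $M$ gives the law $\sP^*$ of the solution of~\eqref{eqn::sde}.

Put $X=V^2-W$. By~\eqref{eqn::A}, the drift of $W$ under $\sP^*$ is at most $\mu+1-\coth(X/2)$. Hence the drift of $X$ is at least $2\coth(X/2)-1-\mu\ge4/X-2$. Up to a bounded drift, we can therefore compare $X/\sqrt\kappa$ with a Bessel process of dimension $1+8/\kappa\ge2$. So $X$ never hits $0$, and the solution is global.

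Next, $W_t\le x_1+\sqrt\kappa B_t+\mu t$ and $V^2_t\ge x_2+t$, so $X$ grows at least linearly. By the Loewner equation, $\bV_t-t$ converges and each $g_t'(x_i)$ has a positive limit. Thus $M$ has a finite limit $\sP^*$-almost surely. It follows that $\sP^*\ll\sP^\mu_{x_1}$, with density $M_\infty/M_0$ on the event that $x_2$ is never swallowed and density $0$ otherwise. On that event, Lemmas~\ref{lem::limit} and~\ref{lem::algebra} give
\[M_\infty=\Lambda(\phi_\gamma;\bx')\,G^{\bar\bullet}_{N-1,-\mu}(\phi_\gamma(\bx')).\]
By induction this does not depend on $\bullet$. Taking expectations gives $A^\od(\bx)=A^\ev(\bx)$. The identity $G^\od=G^\ev$ extends to $x_1=x_2$ by continuity.
\end{proof}

Now let $x_1=\cdots=x_m<x_{m+1}$ with $m\ge2$, where $x_{N+1}=\infty$. The drift in~\eqref{eqn::sde} equals
\begin{equation}\label{eqn::drift}
-\sum_{i\ge2}\coth\frac{V^i-W}2+\kappa\,\partial_1\log G_{N,\mu}(W,\bV).
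\end{equation}
Up to a locally bounded term, this is the drift of $\SLE_\kappa(2m-2)$ with force point $x_1^+$. So~\eqref{eqn::sde} has a solution with $V^2_t>W_t$ for all $t>0$. It is generated by a curve that never returns to $[x_1,\infty)$. By Lemma~\ref{lem::cascade}, applied after a positive time, this curve converges to a point of $\R_\pi$.

Consider two solutions driven by the same Brownian motion, with arbitrary starting points. Let $\delta$ denote the difference between them, and put $c_i=\coth\frac{V^i-W}2$. By~\eqref{eqn::drift},
\begin{equation}\label{eqn::contract}
\frac12\frac{\ud}{\ud t}|\delta(W,\bV)|^2=\sum_{i\ge2}\delta(V^i-W)\,\delta c_i+\kappa\,\delta W\,\delta(\partial_1\log G_{N,\mu})\le C|\delta(W,\bV)|^2,
\end{equation}
because $\coth$ decreases on $(0,\infty)$. So the solution is pathwise unique and depends continuously on $\bx$, locally uniformly in time.

We now define $\PP^\mu_\bx$ for all $\bx$, by induction on $N$. For $N=1$ it is $\sP^\mu_{x_1}$. For $N\ge2$, sample $\gamma_1$ from~\eqref{eqn::sde}. Then let $(\gamma_2,\ldots,\gamma_N)$ be the image under $\phi_{\gamma_1}^{-1}$ of a sample from $\PP^{-\mu}_{\phi_{\gamma_1}(\bx')}$. Here $x_i$ is read as $x_1^+$ if $x_i=x_1$. The construction commutes with translations. Given $\gamma_1[0,t]$, the images under $g_t$ of the remaining curves have law $\PP^\mu_{(W_t,\bV_t)}$.

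\begin{lemma}\label{lem::cont}
The map $\bx\mapsto\PP^\mu_\bx$ is weakly continuous on $\{x_1\le\cdots\le x_N\}$.
\end{lemma}
\begin{proof}
We use induction on $N$. Let $\bx^k\to\bx$. After translations we may assume $x_1^k=x_1$.

Suppose first that $x_1<x_2$. By~\eqref{eqn::density}, we have $\varrho_{\bx^k}\to\varrho_\bx$ on $\{\varrho_\bx>0\}$, and hence in $L^1$. For fixed $\gamma_1$, the map $\phi_{\gamma_1}^{-1}$ is continuous on $\overline\St$. So the conditional laws of the other curves converge by induction. This proves continuity at $\bx$.

Suppose next that $x_1=x_2$, and fix $\eps>0$. By~\eqref{eqn::contract}, we can couple the solutions so that they converge uniformly on $[0,\eps]$. In the limit $W_\eps<V^2_\eps$. By the first case, the images under $g_\eps$ of the remaining curves converge in law. These images differ from the original curves by at most an amount that tends to $0$ in probability as $k\to\infty$ and then $\eps\to0$. This proves the lemma.
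\end{proof}

\begin{lemma}\label{lem::hit}
Under $\PP^\mu_\bx$, the vectors $(u_1,u_3,\ldots)$ and $(u_2,u_4,\ldots)$ have densities $p^\od_{N,\mu}(\bx;\cdot)$ and $p^\ev_{N,\mu}(\bx;\cdot)$.
\end{lemma}
\begin{proof}
We use induction on $N$. For $N=1$ this is the formula for $q_\mu$. By Lemma~\ref{lem::cont} we may assume $x_1<x_2$. We identify $\R_\pi$ with $\R$ and write $\phi=\phi_{\gamma_1}$. For bounded continuous $f$, the process
\[m_t=\frac{\int f(\bz)M_t(\bz)\,\ud\bz}{\int M_t(\bz)\,\ud\bz}=\int f(g_t^{-1}(\bz))\,p^\bullet_{N,\mu}(W_t,\bV_t;\bz)\,\ud\bz\]
is a bounded martingale under $\sP^*$. By Lemma~\ref{lem::limit}, we have $W_t-t\to-\infty$, $\bV_t-t\to\phi(\bx')$ and $g_t^{-1}(z+t)\to\phi^{-1}(z)$. The same lemma and its mirror image show that $g_t(u)-W_t\to+\infty$ for $u>u_1$ and $g_t(u)-W_t\to-\infty$ for $u<u_1$. Hence $g_t^{-1}(W_t+y)\to u_1$ for each $y$. Lemma~\ref{lem::algebra} now gives
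\[m_\infty=\int f(\phi^{-1}(\bz))\,p^\od_{N-1,-\mu}(\phi(\bx');\bz)\,\ud\bz\quad\text{or}\quad m_\infty=\int f(u_1,\phi^{-1}(\bz))\,p^\ev_{N-1,-\mu}(\phi(\bx');\bz)\,\ud\bz,\]
for $\bullet=\ev$ and $\bullet=\od$ respectively. By induction, these are the conditional expectations given $\gamma_1$ of $f(u_2,u_4,\ldots)$ and of $f(u_1,u_3,\ldots)$. The identity $\mathbb E[m_\infty]=m_0$ is the claim.
\end{proof}

Let $\overline\PP^\mu_\bx$ be the law given by the same construction from right to left. It is the mirror image of $\PP^{(-1)^N\mu}_{(-x_N,\ldots,-x_1)}$, with the labels reversed.

\begin{lemma}\label{lem::two}
If $N=2$ and $x_1<x_2$, then $\PP^\mu_\bx=\overline\PP^\mu_\bx$.
\end{lemma}
\begin{proof}
For $m\in\R$ and $r>0$, define
\[\zeta_m(r)=e^{-mr/\kappa}(1-e^{-r})^{\frac2\kappa}\,\hF\left(\tfrac4\kappa,\tfrac{2(1+m)}\kappa;\tfrac8\kappa;1-e^{-r}\right),\qquad E_m=\frac{m^2-2m}{2\kappa}.\]
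For $|m|<1$, the substitution $v=1/(1+e^{z-x_2})$ in the integral $G^\ev_{2,m}$ gives Euler's integral. It shows that $\sh(x_2-x_1)^{2/\kappa}G_{2,m}(\bx)$ is a constant multiple of $\zeta_m(x_2-x_1)$. By Lemma~\ref{lem::ito},
\begin{equation}\label{eqn::zeta}
e^{-E_mt}\,g_t'(x_2)^h\,\zeta_m(g_t(x_2)-W_t)
\end{equation}
is a local martingale for $W=x_1+\sqrt\kappa B$. This statement is a differential equation for $\zeta_m$, and both sides are entire in $m$. So it holds for all $m$.

We use the values $m=\mu$ and $m=m_0:=\frac{\kappa-6}2$. The function $\zeta_{m_0}$ is positive, by Euler's transformation of $\hF$. Call the chain weighted by~\eqref{eqn::zeta} the \emph{$m$-chain from $x_1$}, and its mirror image the \emph{$m$-chain from $x_2$}. Near $0$, the function $\zeta_m(r)$ is $r^{2/\kappa}$ times a smooth positive function. So, as in Lemma~\ref{lem::cascade}, neither chain swallows the other marked point.

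The $\mu$-chain from $x_1$ is~\eqref{eqn::sde}. To identify the $m_0$-chain, take $(y_1,x_1,x_2,y_2)=(0,e^{x_1},e^{x_2},\infty)$ in~\eqref{eqn::hsle} and multiply by the covariance factor $e^{h(x_1+x_2)}$. The result is $\zeta_{m_0}(x_2-x_1)$. Hence the $m_0$-chains are the hypergeometric SLEs in $\St$ from $x_1$ to $-\infty$ and from $x_2$ to $+\infty$, before they reach $\R_\pi\cup\{\pm\infty\}$.

\emph{Step 1: stopped curves commute.} Let $U_k=\{|\Re z|<k,\ \Im z<\pi-1/k\}$, and fix large $k$ and $l$. Run the $m$-chain from $x_1$ until it leaves $U_k$, at time $\sigma_k$. Then run the $m$-chain from $V_{\sigma_k}$, with marked point $W_{\sigma_k}$. Map it back by $g_{\sigma_k}^{-1}$ and stop it when it leaves $U_l$. Let $Q^{12}_m$ be the law of this pair. Define $Q^{21}_m$ by growing the same two pieces in the opposite order.

Take $(\eta_1,\eta_2)$ from Theorem~\ref{thm::base}. Given $\eta_1[0,\sigma_k]$, the remaining pair is again of the same type in the slit domain, by the Markov property of $\eta_1$. By the theorem, $\eta_2$ is a hypergeometric SLE in that domain. So the stopped pair has law $Q^{12}_{m_0}$. By symmetry it also has law $Q^{21}_{m_0}$.

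Put $R=\zeta_\mu/\zeta_{m_0}$. In the quotient of the two martingales~\eqref{eqn::zeta}, the derivatives cancel. Apply Girsanov's theorem to each of the two pieces. Since capacities add, we get
\[\frac{\ud Q^{12}_\mu}{\ud Q^{12}_{m_0}}=e^{(E_{m_0}-E_\mu)T}\,\frac{R(X)}{R(x_2-x_1)}.\]
Here $T$ is the strip capacity of the union of the two pieces, and $X$ is the distance between the images of the two tips under the map of this union. These images are the starting points of the images of the remaining parts of $\eta_1$ and $\eta_2$. So $T$ and $X$ do not depend on the order of growth, even if the pieces touch. The same formula therefore holds for $\ud Q^{21}_\mu/\ud Q^{21}_{m_0}$, and $Q^{12}_\mu=Q^{21}_\mu$.

\emph{Step 2: complete curves.} These laws are consistent in $l$ by the first description, and in $k$ by the second. So they define a law $Q$ of two complete curves. Under $Q$, the curve $\gamma_1$ is the $\mu$-chain from $x_1$. Given $\gamma_1[0,\sigma_k]$, the curve $g_{\sigma_k}(\gamma_2)$ is the $\mu$-chain from $V_{\sigma_k}$.

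As $k\to\infty$, we have $V_{\sigma_k}-W_{\sigma_k}\to\infty$. For $N=2$, the density~\eqref{eqn::density} tends pointwise to $1$ as $x_2\to\infty$, by~\eqref{eqn::A}. By the mirror statement, the conditional law of $g_{\sigma_k}(\gamma_2)-V_{\sigma_k}$ tends to $\sP^{-\mu}_0$ in total variation. Let $\xi\sim\sP^{-\mu}_0$ be independent of $\gamma_1$. Then $Q$ is the weak limit of the laws of
\[\big(\gamma_1[0,\sigma_k],\ g_{\sigma_k}^{-1}(V_{\sigma_k}+\xi)\big).\]
By Lemma~\ref{lem::limit}, this pair converges almost surely to $(\gamma_1,\phi_{\gamma_1}^{-1}(\phi_{\gamma_1}(x_2)+\xi))$. Hence $Q=\PP^\mu_\bx$. By symmetry, $Q=\overline\PP^\mu_\bx$.
\end{proof}

We turn to uniqueness. Let $x_1<x_2$. We call a law of $N$ curves from $\bx$ to $\R_\pi$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] The curve $\gamma_1$ avoids $[x_2,\infty)$. Given $\gamma_1$, the other curves are the image under $\phi_{\gamma_1}^{-1}$ of a sample from $\PP^{-\mu}_{\phi_{\gamma_1}(\bx')}$.
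\item[(A2)] The other curves avoid $(-\infty,x_1]$. Given them, $\gamma_1$ is the image under $f_1$ of a sample from $\sP^\mu_0$.
\end{itemize}

\begin{lemma}\label{lem::unique}
There is at most one admissible law.
\end{lemma}
\begin{proof}
By (A1), it suffices to determine the law of $\gamma_1$. This law is invariant under the kernel $\Pi$ that samples the other curves by (A1) and then resamples $\gamma_1$ by (A2). Suppose that two admissible laws have different marginals $\nu$ and $\nu'$. Then $\nu_\pm=(\nu-\nu')^\pm$ are nonzero and mutually singular. They are invariant, since $\nu_\pm\Pi\ge\nu_\pm$ and both sides have the same mass.

Let $T_\delta$ be the set of $z\in\St$ with $\Re z<-1/\delta$ or $\operatorname{dist}(z,(-\infty,x_1])<\delta$. The other curves are compact and avoid $(-\infty,x_1]$. So for small $\delta$, the event $T_\delta\subset\Omega_1$ has positive mass, whether $\gamma_1$ is drawn from $\nu_+$ or from $\nu_-$. Let $f:\St\to T_\delta$ be the conformal map sending $(-\infty,0,+\infty)$ to $(-\infty,x_1,-1/\delta+\ii\pi)$, and let $r=f^{-1}(x_1+\delta)$. Let $\lambda$ be the image under $f$ of the restriction of $\sP^\mu_0$ to $\mathcal E_r$.

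When $T_\delta\subset\Omega_1$, Lemma~\ref{lem::ac} applies to $\Psi=f_1^{-1}\circ f$. It shows that $\lambda$ is absolutely continuous with respect to the law of the resampled curve. Hence $\lambda\ll\nu_+\Pi=\nu_+$ and $\lambda\ll\nu_-\Pi=\nu_-$. Since $\lambda\ne0$, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem::reduce}
Let $N\ge2$. Assume either that $N=2$ and $\kappa>0$ is arbitrary, or that $\kappa\le8$ and every multiple $(N-1)$-$\SLE_\kappa$ is given by the above construction. Consider a multiple $N$-$\SLE_\kappa$ with drift $\mu$ on $X_N(\bx)$.
\begin{itemize}
\item If $x_1<x_2$, its law is admissible.
\item If $x_1=x_2$, there are stopping times $\sigma_\eps$ for $\gamma_1$ such that $\operatorname{diam}\gamma_1[0,\sigma_\eps]\to0$ almost surely as $\eps\to0$, with the following property. Let $g$ be the normalised map of the hull of $\gamma_1[0,\sigma_\eps]$. Given this segment, and on $\{\sigma_\eps<\infty\}$, the images under $g$ of the remaining curves have an admissible law.
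\end{itemize}
\end{lemma}
\begin{proof}
For $j\ge2$ we have $\Omega_j\subset D^+(\gamma_1)$. So, given $\gamma_1$, the images of the other curves under $\phi_{\gamma_1}$ form a multiple $(N-1)$-$\SLE_\kappa$ with drift $-\mu$. By assumption, their law is $\PP^{-\mu}_{\phi_{\gamma_1}(\bx')}$.

If some $\gamma_i$ with $i\ge2$ visited $(-\infty,x_1)$, its subsequent part would separate $x_1$ from $\Omega_1$. So these curves avoid $(-\infty,x_1)$. In the same way, $\gamma_1$ avoids $(x_2,\infty)$. Together with the definition of $X_N(\bx)$, this proves the first claim.

Let $x_1=x_2$. If $\kappa\le4$, let $\sigma_\eps$ be the exit time of $\gamma_1$ from the disc of radius $\eps$ about $x_1$. In this case $\gamma_1$ is simple and lies in $\Omega_1$, apart from its ends. If $\kappa>4$, let $\sigma_\eps$ be the hitting time of $(-\infty,x_1-\eps]$. In this case $\gamma_1$ visits $(-\infty,x_1)$ at arbitrarily small times, so the diameter tends to $0$.

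In both cases, the other curves avoid the boundary arc of the slit domain that runs from $-\infty$ to the tip, including the tip. So the first two starting points have distinct images under $g$. Property (A2) follows from the Markov property of $\sP^\mu_0$. Property (A1) follows from the first two paragraphs, since $g$ maps $D^+(\gamma_1)$ onto the corresponding domain of the remaining curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
We show by induction on $N$ that $\PP^\mu_\bx$ is the unique multiple $N$-$\SLE_\kappa$, for all $\mu$ and $\bx$. The case $N=1$ is clear, so let $N\ge2$.

By the induction hypothesis, under $\PP^\mu_\bx$ the curves $\gamma_2,\ldots,\gamma_N$ have the required conditional laws and visit $\{x_2,\ldots,x_N\}$ only at their starting times. The curve $\gamma_1$ visits no $x_i$ after time $0$. The mirror statements hold under $\overline\PP^\mu_\bx$. Consequently, if $\PP^\mu_\bx=\overline\PP^\mu_\bx$, then this law is a multiple $N$-$\SLE_\kappa$.

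\emph{Step 1: distinct starting points.} We claim that $\PP^\mu_\bx=\overline\PP^\mu_\bx$. For $N=2$ this is Lemma~\ref{lem::two}. Let $N\ge3$, and put $\phi_1=\phi_{\gamma_1}$, $\tilde\gamma_2=\phi_1(\gamma_2)$ and $\phi=\phi_{\tilde\gamma_2}\circ\phi_1$. Multiply the densities~\eqref{eqn::density} of $\gamma_1$ and of $\tilde\gamma_2$. The factors $G_{N-1,-\mu}$ and $\sh(\phi_1(x_i)-\phi_1(x_2))$ cancel. What remains is a constant times
\[\Big[\one_{\{\gamma_1\cap[x_2,\infty)=\emptyset\}}\,\phi_1'(x_2)^h\,e^{-\mu\phi_1(x_2)/\kappa}\Big]\cdot\Big[\one_{\{\gamma_2\cap[x_3,\infty)=\emptyset\}}\,\Lambda(\phi;\bx'')\,G_{N-2,\mu}(\phi(\bx''))\Big].\]
The first bracket is proportional to the density~\eqref{eqn::density} for two curves. So the law of $(\gamma_1,\gamma_2)$ is $\PP^\mu_{(x_1,x_2)}$ weighted by the second bracket.

By Lemma~\ref{lem::two}, under $\PP^\mu_{(x_1,x_2)}$ the curve $\gamma_2$ avoids $(-\infty,x_1]$, and $\gamma_1$ has the required conditional law in $D^-(\gamma_2)$. In particular $\gamma_1$ does not enter $D^+(\gamma_2)$, so $\phi=\phi_{\gamma_2}$. Thus the weight is a function of $\gamma_2$ alone. The conditional law of $(\gamma_3,\ldots,\gamma_N)$ given $(\gamma_1,\gamma_2)$ also depends only on $\gamma_2$. These curves lie in the closure of $D^+(\gamma_2)$, so they avoid $x_1$ and $\Omega_1=D^-(\gamma_2)$.

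It follows that $\gamma_1$ has the required conditional law under $\PP^\mu_\bx$. So $\PP^\mu_\bx$ is a multiple $N$-$\SLE_\kappa$. By symmetry, so is $\overline\PP^\mu_\bx$. Lemmas~\ref{lem::unique} and~\ref{lem::reduce} show that the two are equal.

\emph{Step 2: existence for all $\bx$.} Both $\PP^\mu_\bx$ and $\overline\PP^\mu_\bx$ are continuous in $\bx$, by Lemma~\ref{lem::cont}. They agree on a dense set, so they agree everywhere. Hence $\PP^\mu_\bx$ is a multiple $N$-$\SLE_\kappa$ for every $\bx$.

\emph{Step 3: uniqueness.} If $x_1<x_2$, Lemmas~\ref{lem::unique} and~\ref{lem::reduce} show that $\PP^\mu_\bx$ is the only admissible law and the only multiple $N$-$\SLE_\kappa$. Let $x_1=x_2$, and consider any multiple $N$-$\SLE_\kappa$. By Lemma~\ref{lem::reduce}, given $\gamma_1[0,\sigma_\eps]$, the images under $g$ of the remaining curves have law $\PP^\mu_{\bx^\eps}$, where $\bx^\eps$ lists their starting points. As $\eps\to0$, the map $g$ tends uniformly to the identity and $\bx^\eps\to\bx$. By Lemma~\ref{lem::cont}, the law of the original curves is $\PP^\mu_\bx$.
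\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::hitting}, Theorem~\ref{thm::continuity} and Corollary~\ref{coro::jacobi}]
The two theorems are now Lemmas~\ref{lem::hit} and~\ref{lem::cont}. For the corollary, put $s=e^z/(1+e^z)$. Then
\[\ch(z)^{-2}=s(1-s),\qquad\sh(z_l-z_k)^2=\frac{(s_l-s_k)^2}{s_k(1-s_k)s_l(1-s_l)},\qquad\ud z=\frac{\ud s}{s(1-s)}.\]
So~\eqref{eqn::J} at $\bx=0$ becomes the Jacobi density with $\beta=8/\kappa$ and
\[a+1=\tfrac2\kappa(N-2n_\bullet+2+\alpha_\bullet),\qquad b+1=\tfrac2\kappa(N-2n_\bullet+2-\alpha_\bullet).\]
These are the values in the table.
\end{proof}

\section{Proof of Theorem~\ref{thm::none}}
Fix $\kappa>8$. Two neighbouring curves would share a boundary arc with positive probability. We show that a right boundary and a left boundary approach the real line in different ways, so this cannot happen.

Let $\Gamma$ be a simple arc in $\HH$ that lands at $y\in\R$, and extend it to a crosscut. The crosscut has two complementary components, one adjacent to $y^+$ and one to $y^-$. Fix a point in each. For $v\in\Gamma$, let $\omega_\pm(v)$ be the harmonic measures, from these two points, of the subarc between $v$ and $y$. When the limit exists, define the \emph{bias} of $\Gamma$ by
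\[\chi(\Gamma)=\lim_{v\to y}\frac{\log\omega_+(v)}{\log\omega_-(v)}.\]
By Schwarz reflection, $\omega_\pm$ change only by bounded factors if we change the extension or the base points. The same holds if we apply a conformal map that is defined near $y$ and is real and increasing on $\R$. So the bias is a conformal invariant of the germ of $\Gamma$ at $y$. The mirror image of $\Gamma$ has bias $1/\chi(\Gamma)$.

Set $\chi_0=4/(\kappa-4)$, and note that $\chi_0<1$. A compact set $K$ has \emph{property (R)} if, near $y=\max(K\cap\R)$, it is the closed region to the left of a simple arc that lands at $y$ with bias $\chi_0$. \emph{Property (L)} is the mirror image of (R). It concerns $\min(K\cap\R)$ and involves the bias $1/\chi_0$.

\begin{lemma}\label{lem::bias}
Under $\sP^\mu_0$, the range of the curve has properties (R) and (L) almost surely.
\end{lemma}
\begin{proof}
By symmetry it suffices to prove (R).

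\emph{Step 1: the hull $K_{T_x}$ of Theorem~\ref{thm::dual} has property (R).} Let $\eta$ be its boundary, traced from $x$. Map $\HH$ onto $\St$ so that $0\mapsto+\infty$ and $\infty\mapsto-\infty$. The weights add up to $\kappa'-6$ if $\infty$ carries the weight $\frac32\kappa'-4$. So the strip driving function of $\eta$ satisfies
\[\ud W=\sqrt{\kappa'}\,\ud B+\Big(-\frac{\kappa'}4\coth\frac{W-V^-}2-\Big(\frac{\kappa'}4-1\Big)\coth\frac{V^+-W}2+\kappa'-2\Big)\ud t,\]
where $V^\pm$ are the images of $x^\pm$. The curve converges to a point of $\R_\pi$. By Lemma~\ref{lem::limit} and its mirror image, $|V^\pm_t-W_t|\to\infty$. Therefore
\[W_t/t\to m:=\kappa'/2-1\in(-1,0).\]

We claim that $\phi_\eta(\eta(t))=(m-1)t+o(t)$. For $s\ge t$, let $Y_s$ be the image under $g_s$ of the right side of $\eta(t)$. Then $Y_s-s$ increases from $W_t-t$ to $\phi_\eta(\eta(t))$, which gives the lower bound. For the upper bound, take $m'\in(m,1)$ and $t$ so large that $W_s\le m's$ for all $s\ge t$. Consider the solution of the Loewner equation that equals $m't+1$ at time $t$. It dominates $Y$ and stays at distance at least $1+(1-m')(s-t)$ from $W_s$. So the excess of its speed over $1$ has a bounded integral. Hence $\phi_\eta(\eta(t))\le(m'-1)t+C(m')$, and the claim follows.

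The harmonic measure of $\eta[t,\infty)$ in $D^+(\eta)$ is comparable to $e^{\phi_\eta(\eta(t))}$, so its logarithm is $-(1-m)t+o(t)$. By the mirror argument, in $D^-(\eta)$ the logarithm is $-(1+m)t+o(t)$. Back in $\HH$, the domain $D^+(\eta)$ is the interior of the hull, which lies to the left of the landing point. So the bias is $(1+m)/(1-m)=\chi_0$.

\emph{Step 2: for fixed $t>0$, the hull $K_t$ has property (R).} This hull is bounded by a crosscut. Let $y$ be its right endpoint. The gap between the image of $y$ and the driving function is a Bessel process, so it is almost surely positive at time $t$. Given $K_t$, choose a rational $x<\min(K_t\cap\R)$. With positive conditional probability, the curve swallows $x$ before it returns to $[y,\infty)$. In that case $K_{T_x}$ and $K_t$ agree near $y$. By Step 1, almost surely $K_{T_x}$ has property (R) for all rational $x<0$. Since property (R) for $K_t$ depends only on $K_t$, it holds almost surely.

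\emph{Step 3.} Under $\sP^\mu_0$, the curve converges to a point of $\R_\pi$. So near its rightmost real point, its range agrees with its hull at all large times. Now apply Step 2 at all rational chordal times, and use absolute continuity up to finite times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::none}]
Suppose that a multiple $N$-$\SLE_\kappa$ exists. Given $\gamma_3,\ldots,\gamma_N$, the pair $(\gamma_1,\gamma_2)$ is a multiple $2$-$\SLE_\kappa$ in the component of their complement adjacent to $-\infty$. By Lemma~\ref{lem::reduce}, there is then an admissible law with $N=2$ and $x_1<x_2$. We work under this law. Let $\mathcal D=\{\gamma_1\cap\gamma_2=\emptyset\}$.

By (A2), we have $\gamma_1=f_1(\xi)$, where $\xi\sim\sP^\mu_0$ is independent of $\gamma_2$. The set $\xi\cap\R$ is an interval containing $0$. On $\mathcal D$, the map $f_1$ is therefore analytic and real near this interval. By Lemma~\ref{lem::bias}, $\gamma_1$ has property (R) almost surely on $\mathcal D$.

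By (A1) and the mirror image of~\eqref{eqn::escape}, the event $\mathcal D$ has positive conditional probability given $\gamma_1$. Since (R) depends only on $\gamma_1$, we conclude that $\gamma_1$ has property (R) almost surely. By the mirror argument, $\gamma_2$ has property (L) almost surely.

Let $y=\min(\gamma_2\cap\R)$, and let $\Gamma$ be the boundary arc of $\gamma_2$ that lands at $y$. Then $\chi(\Gamma)=1/\chi_0$. Near $y$, the domain $\Omega_1$ is the region to the left of $\Gamma$. Let $r=f_1^{-1}(y)$, and choose $\eps>0$ with $f_1((r,r+2\eps])\subset\Gamma$.

Given $\gamma_2$, with positive probability $\xi$ swallows $r+\eps$ but never swallows $r+2\eps$. Indeed, the first point is swallowed with positive probability because $\kappa>4$. At that time the second point is not swallowed, by Theorem~\ref{thm::dual}, and~\eqref{eqn::escape} applies afterwards.

On this event, the range of $\xi$ contains a half-disc centred at $r$. So $y=\max(\gamma_1\cap\R)$, and near $y$ the range of $\gamma_1$ is the closed region to the left of $\Gamma$. Property (R) now gives $\chi(\Gamma)=\chi_0$. Thus $\chi_0=1/\chi_0$, which is false for $\kappa>8$.
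\end{proof}

\end{document}
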